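\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wE}{\widehat{E}}
\newcommand{\one}{[\mathbf{0}]}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{The boundary of supercritical discrete branching Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60J80, 60J50, 60J45; Secondary 60J68, 35B53}
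\keywords{Discrete branching process, harmonic function, tail $\sigma$-algebra, Poisson boundary, additive martingale, ancient solution}

\begin{abstract}
We determine all the bounded space-time harmonic functions of a supercritical branching Markov process on the finite configurations of a Lusin space. The branching may be non-local; we assume finite variance, a smoothing property of the base process, and a minorization condition. The tail $\sigma$-algebra is generated by the limits of finitely many additive martingales, those whose growth exponent exceeds half of the Malthusian parameter, and the boundary is a Euclidean half-space. As consequences we compute the Poisson boundary, classify the complex ancient solutions of the associated nonlinear equation, and identify the tail $\sigma$-algebra of a class of superprocesses.
\end{abstract}

\maketitle

\section{Introduction}

A discrete branching process models a finite population living in a space $E$. Each particle follows a given Markov process with generator $\mathcal L$, the base process. At a rate $c$ it is replaced by a finite configuration of descendants, drawn from a kernel $B$, and these evolve independently by the same rules. The population is a Markov process $Z$ on the set $\wE$ of finite configurations of $E$. Since the work of N. Ikeda, M. Nagasawa, S. Watanabe \cite{INW68}, and M. L. Silverstein \cite{Si68}, it has been studied together with the nonlinear operator
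\[
\Lambda v:=(\mathcal L-c)v+cB\widehat v,\qquad \widehat v(\mu):=\prod_{x\in\mu}v(x).
\]
L. Beznea and O. Lupa\c scu \cite{BeLu16} constructed $Z$ as a standard process when $E$ is a Lusin space. Their potential theoretical approach uses excessive functions on $\wE$ of linear and of exponential type, and it relates the invariant functions of the form $\widehat v$ to the equation $\Lambda v=0$ (see Proposition 4.8 and Remark 4.4 there).

It is natural to ask for \emph{all} the harmonic functions of $Z$. For the bounded space-time harmonic functions this amounts to finding the tail $\sigma$-algebra, that is, everything which a census taken in the remote future can reveal about the early history of the population. With one type of particle the answer is classical: it is the limit of the normalized population size (cf. \cite{BlKe64}, \cite{Lo77}, \cite{Du78}, and \cite{Ov94}). With several types, H. Kesten and B. P. Stigum \cite{KeSt66} found further martingale limits, attached to the modes of the mean semigroup which grow faster than the square root of the population; see also \cite{At69}, \cite{AsHe83}, \cite{Ja04}, and \cite{RSZ14}. For Markov colourings of a regular tree, E. Mossel and Y. Peres \cite{MoPe03} proved that the census retains some information on the root precisely when such a mode exists. V. A. Kaimanovich and W. Woess \cite{KaWo23} studied quotients of the boundary of branching Markov chains. These results exhibit a part of the boundary, or decide whether it is trivial. As far as we know, whether the Kesten--Stigum limits form the \emph{whole} boundary has remained open, even for irreducible processes with two types.

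In this paper we prove that they do, for a class of processes with general state space and non-local branching. It includes branching diffusions on compact manifolds and in bounded smooth domains, as well as multitype processes of urn type. Let $\lambda>0$ be the Malthusian parameter, and let $W$ be the random vector formed by the limits of the additive martingales whose exponents have real part larger than $\lambda/2$. We show that every bounded space-time harmonic function is of the form
\[
h_t(\mu)=\EE^\mu G(e^{-tA}W),
\]
where $A$ is the matrix of the exponents and $G$ is a bounded function, unique up to Lebesgue null sets, on a half-space together with its origin.

The paper is organized as follows. Section 2 contains the hypotheses $(h1)$--$(h3)$, the examples, and the facts we need on the mean semigroup and on $W$. In Section 3 we regard the transition function as a semigroup of endomorphisms of the convolution algebra of $\wE$. We prove that adding one particle to a population of size $N$ changes the law of the remote future by $O(N^{-1/2})$ (Proposition \ref{first}). Multiplicativity then gives second order estimates at no further cost.

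Section 4 contains the main result, Theorem \ref{main}. The first step is to show that the gradient of a harmonic function approximately solves the linear mean equation, and therefore lies essentially in the span of the modes above $\lambda/2$ (Proposition \ref{grad}). The modes on the critical line require an energy argument. The second step compares two typical configurations by exchanging their particles (Proposition \ref{comp}). It follows in particular that the bounded invariant functions are trivial on survival if and only if the spectral gap is at least $\lambda/2$ (Corollary \ref{poisson}).

In Section 5 we apply the theorem to the nonlinear equation $\partial_tv=\Lambda v$ and to continuous branching. The proofs of Lemma \ref{spec}, Lemma \ref{score}, and Proposition \ref{law} are given in the Appendix.

\section{Preliminaries on the mean semigroup and the additive martingales}

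Let $E$ be a Lusin space and $\wE$ the set of finite sums of Dirac measures on $E$, including the zero measure $\mathbf 0$. We write $|\mu|:=\mu(E)$ and $\langle\mu,f\rangle:=\int f\,d\mu$, and $b\mathcal B(E)$ is the space of bounded Borel functions with the supremum norm.

The finite signed measures on $\wE$ form a commutative Banach algebra under convolution and the total variation norm $\|\cdot\|$. We write the convolution as a product, denote by $[\mu]$ the unit mass at $\mu\in\wE$, and put $[x]:=[\delta_x]$. Thus $[\mu+\xi]=[\mu][\xi]$ and $\one$ is the unit.

Fix a Borel right process on $E$ with sub-Markovian transition function $(T_t)$, a bounded Borel function $c\geqslant0$, and a Markov kernel $B$ from $E$ to $\wE$. A particle which reaches its lifetime disappears. We assume

\smallskip\noindent
$(h1)\quad \sup_x\int|\xi|^2B(x,d\xi)<\infty$.
\smallskip

Let $(P_t)$ be the transition function of the branching process (see \cite{INW68} and \cite{BeLu16}, Corollary 4.3; for a finite lifetime, adjoin a cemetery whose particles are not counted). Path regularity will play no role, so we let $Z$ be the coordinate process on $\wE^{[0,\infty)}$, with filtration $(\cf_t)$. Its law is $\PP^p$ for an initial distribution $p$, and $\PP^\mu:=\PP^{[\mu]}$, $\PP^x:=\PP^{[x]}$. The branching property reads
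\[
(pq)P_t=(pP_t)(qP_t).
\]
By $(h1)$, $\EE^\mu|Z_t|^2\leqslant C|\mu|^2$ for $t\leqslant1$. Let $(T^c_t)$ be the transition function of the base process killed at rate $c$. According to whether a branching has occurred or not, for $t\leqslant 1$ we have
\begin{equation}\label{dec}
[x]P_t=\int T^c_t(x,dy)[y]+e_t(x)\one+\Gamma_t(x,\cdot),\qquad \int(1+|\xi|^2)\Gamma_t(x,d\xi)\leqslant Ct,
\end{equation}
with $e_t,\Gamma_t\geqslant0$. The \emph{mean semigroup} is $M_tf(x):=\EE^x\langle Z_t,f\rangle$.

Let $m$ be a probability on $E$ and $\|\cdot\|_2$ the norm of $L^2(m)$. Put $U:=\int[x]\,m(dx)$ and $Q:=\frac12(\one+U)$. So, $Q$ is the law of one particle with distribution $m$ which is present with probability $1/2$. We assume further

\smallskip\noindent
$(h2)\quad$ For every $t>0$ there exists $C_t$ such that $\|T_tf\|_\infty\leqslant C_t\|f\|_2$, $f\in b\mathcal B(E)$.

\smallskip\noindent
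$(h3)\quad$ There exist $t_0>0$, a probability $R$ on $\wE$, and a Borel function $\chi:E\to(0,1]$ such that $[x]P_{t_0}\geqslant\chi(x)RQ$ for all $x$, and $M_{t_0}1\leqslant C\chi$.
\smallskip

Changing the unit of time, we take $t_0=1$, and we write $M:=M_1$. The letters $C$ and $a$ denote positive constants which depend only on the process and may change from line to line.

\begin{remark}\label{ex}
Conditions $(h2)$ and $(h3)$ hold in the following cases.

$(i)$ The base process is conservative and, for each $t>0$, has a transition density with respect to $m$ which is bounded above and below. Examples are Brownian motion on a compact connected manifold and an irreducible finite chain. The kernel $B$ is arbitrary, provided that $\PP^U(|Z_t|=j)$ and $\PP^U(|Z_t|=j+1)$ are both positive for some $t$ and $j$. Indeed, during a unit of time without branching any $j$-point configuration acquires a component proportional to $U^j$. Hence $[x]P_{t+2}\geqslant aU^jQ$.

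$(ii)$ The base process is Brownian motion killed on leaving a bounded smooth domain, and the descendants are born at the position of the parent. The heat kernel at time $t$ is comparable with $\delta(x)\delta(y)$, where $\delta$ is the distance to the boundary. One takes $m(dy)$ proportional to $\delta(y)dy$, $R=\one$, and $\chi=a\delta$.

$(iii)$ $E$ is finite, the particles do not move, and a particle at $x$ produces an additional particle at $y$ at rate $K(x,y)$, where $K$ is an irreducible stochastic matrix. This is a randomized P\'olya urn in continuous time. One takes $m$ uniform and $R=[\sum_y\delta_y]$.
\end{remark}

We measure the size of a configuration by $N(\mu):=1+\langle\mu,\chi\rangle$. By $(h3)$, under $\PP^\mu$ and on an enlarged probability space,
\begin{equation}\label{cloud}
Z_1=Z'+Z'',\quad\text{and given }(\kappa,Z')\text{ the law of }Z''\text{ is }Q^\kappa .
\end{equation}
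Here $\kappa$ is a sum of independent Bernoulli variables with parameters $\chi(x)$, $x\in\mu$. Since $\EE s^\kappa\leqslant e^{-(1-s)\langle\mu,\chi\rangle}$ for $0\leqslant s\leqslant1$, both $\EE(1+\kappa)^{-1}$ and $\EE2^{-\kappa}$ are at most $C/N(\mu)$.

Consider the pseudo-metric
\[
\varrho(x,y):=\int(1+|\xi|^2)\,\big|[x]P_1-[y]P_1\big|(d\xi).
\]
Clearly $|Mf(x)-Mf(y)|\leqslant\varrho(x,y)\|f\|_\infty$. The next lemma is proved in Appendix $(A1)$.

\begin{lemma}\label{spec}
$(i)$ For every $\delta>0$, $E$ has a finite Borel partition into sets of $\varrho$-diameter at most $\delta$. In particular, $M$ is compact on $b\mathcal B(E)$.

$(ii)$ For every $\delta>0$ there exists $C_\delta$ such that $\|Mf\|_\infty\leqslant C_\delta\|f\|_2+\delta\|f\|_\infty$. In particular, $Mf=0$ if $f=0$ $m$-a.e.

$(iii)$ There exist $\lambda\in\R$, $\theta<1$, a function $\vf$ with $a\chi\leqslant\vf\leqslant C\chi$, and a finite measure $\nu\geqslant am$ with $\nu(\vf)=1$, such that $M\vf=e^\lambda\vf$ and
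\[
\|e^{-\lambda n}M^nf-\nu(f)\vf\|_\infty\leqslant C\theta^n\|f\|_\infty .
\]
\end{lemma}

From now on we suppose that the process is \emph{supercritical}, $\lambda>0$. Write
\[
b\mathcal B(E)=\cv\oplus\cv_c\oplus\cv_s,
\]
where the summands are the real spectral subspaces of $M$ for the parts of the spectrum of modulus larger than, equal to, and smaller than $e^{\lambda/2}$. Let $\Pi,\Pi_c,\Pi_s$ be the projections. The dimensions $k:=\dim\cv$ and $\ell:=\dim\cv_c$ are finite, $\vf\in\cv$, and no nonzero element of $\cv$ vanishes $m$-a.e. There exist $\lambda'<\lambda/2<\lambda''$ such that for $n\geqslant0$
\[
\|M^n|_{\cv_s}\|\leqslant Ce^{\lambda'n},\quad \|(M|_{\cv_c})^{\pm n}\|\leqslant C(1+n)^\ell e^{\pm\lambda n/2},\quad \|(M|_{\cv})^{-n}\|\leqslant Ce^{-\lambda''n}.
\]

Let $\Phi(\mu)\in\cv^*$ be the functional $f\mapsto\langle\mu,f\rangle$. The operators $M_t$ commute with $M$, so they restrict to a measurable semigroup of invertible operators on $\cv$. Hence $\EE^\mu\Phi(Z_t)=e^{tA}\Phi(\mu)$ for an operator $A$ on $\cv^*$, whose eigenvalues have real parts larger than $\lambda/2$.

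The orthogonality of the increments of the martingale $\langle Z_j,M^{n-j}f\rangle$ gives
\begin{equation}\label{var}
\Var^\mu\langle Z_n,f\rangle\leqslant C|\mu|\sum_{j=1}^ne^{\lambda j}\|M^{n-j}f\|_\infty^2 .
\end{equation}
Therefore the martingale $e^{-tA}\Phi(Z_t)$ is bounded in $L^2$, and
\begin{equation}\label{W}
W:=\lim_ne^{-nA}\Phi(Z_n)\quad\text{satisfies}\quad \EE^\mu|W-\Phi(\mu)|^2\leqslant C|\mu| .
\end{equation}
Let $\pi_p$ be the law of $W$ under $\PP^p$. Then $\pi_{pq}=\pi_p*\pi_q$, and $\pi_p$ is the image of $\pi_{pP_t}$ under $e^{-tA}$. Put
\[
H:=\{w\in\cv^*:\ w(\vf)>0\}.
\]

\begin{lemma}\label{growth}
$(i)$ Let $N=N(\mu)$. Then $\PP^\mu(N(Z_j)<aNe^{\lambda j})\leqslant Ce^{-aN}$ for all integers $j\geqslant0$. Consequently,
\[
\EE^\mu N(Z_j)^{-1}\leqslant C(Ne^{\lambda j})^{-1}\quad\text{for } j\leqslant\sqrt N .
\]

$(ii)$ Almost surely, either the process dies out and $W=0$, or $W\in H$.
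\end{lemma}

\begin{proof}
$(i)$ Let $j\geqslant1$. Keeping only the descendants of $Z''$ in \eqref{cloud}, we see that $e^{-\lambda j}\langle Z_j,\chi\rangle$ dominates a sum of independent variables $Y_x\geqslant0$, $x\in\mu$. By Lemma \ref{spec} $(iii)$ and \eqref{var}, $\EE Y_x\geqslant a\chi(x)$ and $\EE Y_x^2\leqslant C\chi(x)$. So $\EE e^{-sY_x}\leqslant e^{-sa\chi(x)/2}$ for a small fixed $s>0$, and Markov's inequality gives the first claim. The second follows because $Ne^{\lambda\sqrt N}e^{-aN}$ is bounded.

$(ii)$ Let $u(x):=\PP^x(W(\vf)>0)$. We have $m(u)>0$ since $\EE^xW(\vf)=\vf(x)$, so $u\geqslant a\chi$ by $(h3)$. On $\{W(\vf)=0\}$,
\[
e^{-\langle Z_n,u\rangle}\geqslant\PP(W(\vf)=0\mid\cf_n)\to1 .
\]
On this set, therefore, $\PP(\text{survival}\mid\cf_n)\leqslant\langle Z_n,M1\rangle\leqslant C\langle Z_n,\chi\rangle\to0$.
\end{proof}

Let $\cc$ be the family of the images of the laws $\pi_p$ under the maps $e^{-tA}$, $t\geqslant0$. It is closed under convolution. The following result is proved in Appendix $(A3)$; for densities of such limits in urn models compare \cite{CMP15}.

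\begin{proposition}\label{law}
A Borel subset of $H$ is Lebesgue null if and only if it is null for every measure in $\cc$.
\end{proposition}

\section{Convolution estimates on the space of finite configurations}

A bounded \emph{space-time harmonic function} is a uniformly bounded family $h=(h_t)_{t\geqslant0}$ of Borel functions on $\wE$ with $h_s=P_{t-s}h_t$ for $s\leqslant t$. For a signed measure $p$ on $\wE$ define
\[
\|p\|_*:=\lim_{t\to\infty}\|pP_t\|\leqslant\|p\| .
\]
This is a seminorm and $\|pP_t\|_*=\|p\|_*$. If $|h|\leqslant1$ then $|p(h_t)|\leqslant\|p\|_*$ for every $t$. The branching property gives
\[
\|pq\|_*\leqslant\|p\|_*\|q\|_* .
\]
In particular, by telescoping, for probabilities $q_1,\dots,q_n$ we have
\begin{equation}\label{tele}
\|p(q_1\cdots q_n-\one)\|_*\leqslant\sum_i\|p(q_i-\one)\|_* .
\end{equation}

For a function $F$ on $\wE$, let $DF(\mu)$ be the function $x\mapsto F(\mu+\delta_x)-F(\mu)$ on $E$. The next lemma is an integration by parts in the component $Z''$ of \eqref{cloud}; see Appendix $(A2)$.

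\begin{lemma}\label{score}
If $|F|\leqslant1$ and $N=N(\mu)$, then
\[
\|\EE^\mu DF(Z_1)\|_2\leqslant CN^{-1/2}\big(\Var^\mu F(Z_1)\big)^{1/2}+CN^{-1}.
\]
\end{lemma}

\begin{proposition}\label{first}
For all $\mu\in\wE$ and $x\in E$ we have
\[
\|[\mu]([x]-\one)\|_*\leqslant CN(\mu)^{-1/2}.
\]
\end{proposition}

\begin{proof}
Let $g(r)\leqslant2$ be the supremum of the left-hand side over all $x$ and all $\mu$ with $N(\mu)\geqslant r$. Fix such a $\mu$, put $p:=[\mu]P_1$, and let $0<\tau<1$. We have $[x]P_1=\EE^x\prod_{y\in Z_{1-\tau}}[y]P_\tau$. So by \eqref{tele},
\[
\|[\mu]([x]-\one)\|_*=\|p([x]P_1-\one)\|_*\leqslant C\sup_y\|p([y]P_\tau-\one)\|_*,
\]
with $C$ independent of $\tau$. By \eqref{dec},
\[
[y]P_\tau-\one=\int T^c_\tau(y,dz)([z]-\one)+\int\Gamma_\tau(y,d\xi)([\xi]-\one).
\]
By $(h2)$, $T^c_\tau(y,\cdot)$ has a density of norm at most $C_\tau$ in $L^2(m)$. Lemma \ref{score} shows that the product of $p$ with the first term has total variation at most $CC_\tau r^{-1/2}$. By \eqref{tele} and Lemma \ref{growth}, the product of $p$ with the second term has seminorm at most
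\[
C\tau\,\EE^\mu g(N(Z_1))\leqslant C\tau\,(g(ar)+e^{-ar}),
\]
where we may take $a\leqslant1$. Thus $g(r)\leqslant C'_\tau r^{-1/2}+C\tau g(ar)$ for all $r>0$.

Choose $\tau$ with $C\tau a^{-1/2}\leqslant1/2$. The finite number $\gamma:=\sup_{r\leqslant r_0}r^{1/2}g(r)$ then satisfies $\gamma\leqslant C'_\tau+\gamma/2$, for every $r_0$.
\end{proof}

\begin{corollary}\label{second}
Let $N=N(\mu)$ and $x,y,z\in E$.

$(i)$ $\|[\mu]([x]-[y])\|_*\leqslant C\varrho(x,y)N^{-1/2}$.

$(ii)$ $\|[\mu]([z]-\one)([x]-\one)\|_*\leqslant C/N$ and $\|[\mu]([z]-\one)([x]-[y])\|_*\leqslant C\varrho(x,y)/N$.

$(iii)$ If $h$ is space-time harmonic, $|h|\leqslant1$, and $\xi\in\wE$, then
\[
|h_t(\mu+\xi)-h_t(\mu)-\langle\xi,Dh_t(\mu)\rangle|\leqslant C|\xi|^2/N .
\]
\end{corollary}

\begin{proof}
$(i)$ Apply $P_1$ and write $[x]P_1-[y]P_1=\int([x]P_1-[y]P_1)(d\xi)([\xi]-\one)$. By \eqref{tele} and Proposition \ref{first} the seminorm is at most $C\varrho(x,y)\EE^\mu N(Z_1)^{-1/2}$. Now use Lemma \ref{growth}.

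$(ii)$ Since $\chi\leqslant1$, we can write $\mu=\mu_1+\mu_2$ with $N(\mu_i)\geqslant N/2$. Use $[\mu]=[\mu_1][\mu_2]$ and the submultiplicativity of the seminorm.

$(iii)$ If $\xi=\sum_i\delta_{x_i}$, then
\[
[\xi]-\one-\sum_i([x_i]-\one)=\sum_i([x_i]-\one)\Big(\prod_{j<i}[x_j]-\one\Big).
\]
Apply \eqref{tele} and $(ii)$.
\end{proof}

\section{Bounded harmonic functions}

Until the statement of Theorem \ref{main}, $h$ is a real space-time harmonic function with $|h|\leqslant1$. Put $\beta:=1/(4\ell+4)$. We show first that only the component of the gradient in $\cv$ can be as large as Proposition \ref{first} allows.

\begin{proposition}\label{grad}
Let $N=N(\mu)$ and $d=Dh_t(\mu)$. Then $\|\Pi d\|_\infty\leqslant CN^{-1/2}$, and the following assertions hold.

$(i)$ $\|\Pi_sd\|_\infty\leqslant C/N$ and $|\Pi_sd(x)-\Pi_sd(y)|\leqslant C\varrho(x,y)/N$.

$(ii)$ $\|\Pi_cd\|_\infty\leqslant CN^{-1/2-\beta}$.
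\end{proposition}

\begin{proof}
Shifting time, we may take $t=0$. Put
\[
J:=\lfloor\sqrt N\rfloor,\qquad N_j:=Ne^{\lambda j},\qquad d_j:=\EE^\mu Dh_j(Z_j),
\]
so that $d_0=d$. Proposition \ref{first} and Lemma \ref{growth} give $\|d_j\|_\infty\leqslant CN_j^{-1/2}$ for $j\leqslant J$. This proves the first claim.

By harmonicity and the branching property,
\[
d_j(x)=\int P_1(\delta_x,d\xi)\,\EE^\mu\big[h_{j+1}(Z_{j+1}+\xi)-h_{j+1}(Z_{j+1})\big].
\]
By Corollary \ref{second} $(iii)$, the expectation differs from $\langle\xi,d_{j+1}\rangle$ by at most $C|\xi|^2/N_j$. Hence, for $j<J$,
\begin{equation}\label{orbit}
d_j=Md_{j+1}+\ve_j,\qquad\|\ve_j\|_\infty\leqslant C/N_j,\qquad|\ve_j(x)-\ve_j(y)|\leqslant C\varrho(x,y)/N_j .
\end{equation}

$(i)$ Iterating \eqref{orbit},
\[
\Pi_sd_1=\sum_{1\leqslant j<J}M^{j-1}\Pi_s\ve_j+M^{J-1}\Pi_sd_J .
\]
The norm of this function is at most $C/N+CN^{-1/2}e^{-(\lambda/2-\lambda')J}\leqslant C/N$. Since $M$ is invertible on $\cv\oplus\cv_c$, we can write
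\[
\Pi_sd_0=\ve_0+Mg,\qquad g:=\Pi_sd_1-M^{-1}(\Pi+\Pi_c)\ve_0,\qquad\|g\|_\infty\leqslant C/N .
\]
Both estimates follow.

$(ii)$ Let $\sigma_j^2:=\EE^\mu(h_j(Z_j)-h_{j-1}(Z_{j-1}))^2$. Since $h_j(Z_j)$ is a martingale bounded by $1$, we have $\sum_j\sigma_j^2\leqslant1$. Apply Lemma \ref{score} conditionally on $Z_{j-1}$, then the Cauchy--Schwarz inequality and Lemma \ref{growth}. This gives
\[
\|d_j\|_2\leqslant CN_j^{-1/2}\sigma_j+C/N_j,\qquad1\leqslant j\leqslant J .
\]
Put $u_j:=N_j^{1/2}\|d_j\|_\infty$. By \eqref{orbit} and Lemma \ref{spec} $(ii)$ with $\delta=1/2$,
\[
u_j\leqslant C\sigma_{j+1}+\tfrac12u_{j+1}+CN_j^{-1/2},\qquad j<J .
\]
Taking $l^2$-norms and using $u_J\leqslant C$, we obtain the energy estimate
\begin{equation}\label{energy}
\sum_{j<J}u_j^2\leqslant C .
\end{equation}

Let $\Theta:=e^{-\lambda/2}M|_{\cv_c}$, whose eigenvalues have modulus one, and let $y_j:=N_j^{1/2}\Pi_cd_j$. By \eqref{orbit}, $\|y_j-\Theta y_{j+1}\|_\infty\leqslant CN_j^{-1/2}$. Therefore
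\[
\|y_j-\Theta^{-j}y_0\|_\infty\leqslant C(1+j)^\ell N^{-1/2}.
\]
In a complex Jordan basis, each coordinate of $\Theta^{-j}y_0$ has modulus $|P(j)|$ for a polynomial $P$ of degree at most $\ell$. For such polynomials,
\[
\sum_{0\leqslant j<L}|P(j)|^2\geqslant aL|P(0)|^2\quad\text{for all }L\geqslant1 .
\]
Indeed, for large $L$ this follows by comparing Riemann sums with the norm of $L^2(0,1)$ on a finite dimensional space, and for bounded $L$ it is trivial. Together with \eqref{energy} we get, for $L\leqslant J$,
\[
aL\|y_0\|_\infty^2\leqslant C+CL^{2\ell+1}/N .
\]
The choice $L=\lfloor N^{1/(2\ell+2)}\rfloor$ gives $\|y_0\|_\infty\leqslant CN^{-\beta}$.
\end{proof}

By Lemma \ref{spec} $(i)$ we can choose, for each $n$, a Borel partition $(E^n_i)_i$ of $E$ into at most $n$ cells of $\varrho$-diameter at most $\delta_n$, where $\delta_n\to0$. Let $S_n$ be the set of \emph{typical configurations}: those $\xi$ for which $b:=\langle\xi,\vf\rangle$ satisfies
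\[
b\geqslant n^2,\qquad\sum_i|\xi(E^n_i)-\nu(E^n_i)b|\leqslant b/n,
\]
\[
|\langle\xi,f\rangle|\leqslant b^{(1+\beta)/2}\|f\|_\infty\quad\text{for all }f\in\cv_c .
\]
For every $\mu$ and every fixed integer $s$ we have
\begin{equation}\label{typ}
\PP^\mu(W\in H,\ Z_{n-s}\notin S_n)\longrightarrow0 .
\end{equation}
Indeed, $e^{-\lambda n}\langle Z_n,\vf\rangle\to W(\vf)$. For a Borel set $E'$, the function $f=1_{E'}-\nu(E')\vf$ has $\nu(f)=0$. So \eqref{var} and Lemma \ref{spec} $(iii)$ give $\EE^\mu\langle Z_n,f\rangle^2\leqslant C_\mu\theta_1^ne^{2\lambda n}$, with $\theta_1<1$, uniformly in $E'$. For $f$ in a basis of $\cv_c$, \eqref{var} gives $\EE^\mu\langle Z_n,f\rangle^2\leqslant C_\mu n^{2\ell+1}e^{\lambda n}$. These three facts imply \eqref{typ}.

\begin{proposition}\label{comp}
There exist numbers $\eta_n\to0$ with the following property for all large $n$. If $\xi,\xi'\in S_n$, $b=\langle\xi,\vf\rangle$, and $|\Phi(\xi')-\Phi(\xi)|\leqslant\sqrt b$, then
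\[
|h_n(\xi')-h_n(\xi)|\leqslant Cb^{-1/2}|\Phi(\xi')-\Phi(\xi)|+\eta_n .
\]
\end{proposition}

\begin{proof}
We have $|\langle\xi',\vf\rangle-b|\leqslant C\sqrt b\leqslant Cb/n$. Hence $|\xi|+|\xi'|\leqslant Cb$ and $\sum_i|\xi(E^n_i)-\xi'(E^n_i)|\leqslant Cb/n$.

Pair as many particles of $\xi$ as possible with particles of $\xi'$ in the same cell. Pair each of the remaining particles, at most $Cb/n$ in number, with the empty configuration. We obtain $\xi=\sum_i\zeta_i$ and $\xi'=\sum_i\zeta_i'$, where each term is a Dirac measure or $\mathbf0$. Put $\eta:=\delta_n+1/n$. If $\|g\|_\infty\leqslant1$ and $|g(x)-g(y)|\leqslant\varrho(x,y)$, then
\begin{equation}\label{pair}
\sum_i|\langle\zeta_i'-\zeta_i,g\rangle|\leqslant C\eta b .
\end{equation}

For $0\leqslant r\leqslant1$ let $\zeta_i^r$ be $\zeta_i'$ with probability $r$ and $\zeta_i$ otherwise, independently for different $i$. Put $\xi_r:=\sum_i\zeta^r_i$ and $\xi_{r,i}:=\xi_r-\zeta_i^r$. Since $\vf=e^{-\lambda}M\vf$, \eqref{pair} applies to a multiple of $\vf$. It shows that for large $n$ we always have $\langle\xi_{r,i},\vf\rangle\geqslant b/2$, so $N(\xi_{r,i})\geqslant ab$.

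The polynomial $\psi(r):=\EE h_n(\xi_r)$ has derivative
\[
\psi'(r)=\sum_i\EE\,\big([\xi_{r,i}]([\zeta_i']-[\zeta_i])\big)(h_n).
\]
Replacing $\xi_{r,i}$ by $\xi_r$ changes the $i$-th measure by $[\xi_{r,i}]([\zeta_i^r]-\one)([\zeta_i']-[\zeta_i])$. By Corollary \ref{second} $(ii)$, its seminorm is at most $C\delta_n/b$ for a pair of particles, and at most $C/b$ for the other pairs. Therefore
\[
|\psi'(r)-\EE\langle\xi'-\xi,d\rangle|\leqslant C\eta,\qquad d:=Dh_n(\xi_r).
\]
Finally, Proposition \ref{grad}, the definition of $S_n$, and \eqref{pair} give
\[
|\langle\xi'-\xi,\Pi d\rangle|\leqslant Cb^{-1/2}|\Phi(\xi')-\Phi(\xi)|,
\]
\[
|\langle\xi'-\xi,\Pi_cd\rangle|\leqslant Cb^{-\beta/2}\leqslant Cn^{-\beta},\qquad|\langle\xi'-\xi,\Pi_sd\rangle|\leqslant C\eta .
\]
Integrating over $r\in[0,1]$ completes the proof.
\end{proof}

The vectors $\Phi(Z_n)$ and $e^{nA}W$ differ by a quantity of order $\sqrt b$, on which Proposition \ref{comp} gives no small bound. The next lemma will bridge this gap.

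\begin{lemma}\label{ball}
For all $K,\ve>0$ there exists $q>0$ with the following property for all large $n$. If $\xi\in S_n$, $b=\langle\xi,\vf\rangle$, and $|w-e^A\Phi(\xi)|\leqslant K\sqrt b$, then
\[
\PP^\xi\big(|\Phi(Z_1)-w|\leqslant\ve\sqrt b\,\big)\geqslant q .
\]
\end{lemma}

\begin{proof}
Use \eqref{cloud}, and note that $ab\leqslant\langle\xi,\chi\rangle\leqslant|\xi|\leqslant Cb$. The conditional mean of $\Phi(Z_1)$ given $(\kappa,Z')$ has expectation $e^A\Phi(\xi)$ and variance at most $Cb$. So, for large $n$ and with probability at least $1/2$, it lies within $C\sqrt b$ of $e^A\Phi(\xi)$ and $ab\leqslant\kappa\leqslant Cb$.

Given $(\kappa,Z')$, the vector $\Phi(Z'')$ is a sum of $\kappa$ independent bounded vectors, each distributed as $\Phi$ under $Q$. Their covariance is nondegenerate, because
\[
\tfrac12m(f^2)-\tfrac14m(f)^2\geqslant\tfrac14m(f^2)>0\quad\text{for }f\in\cv\setminus\{0\}.
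\]
By the central limit theorem, the normalized sum belongs with probability bounded below to any ball of radius at least $a\ve$ whose centre has norm at most $C(K+1)$.
\end{proof}

We can now state the main result. Denote by $\mathcal G$ the space of bounded Borel functions on $H\cup\{0\}$, two functions being identified if they agree at $0$ and Lebesgue almost everywhere on $H$.

\begin{theorem}\label{main}
Assume that $(h1)$--$(h3)$ hold and $\lambda>0$. Then the formula
\begin{equation}\label{rep}
h_t(\mu)=\EE^\mu G(e^{-tA}W),\qquad t\geqslant0,\ \mu\in\wE,
\end{equation}
defines a linear isometry from $\mathcal G$ onto the space of all bounded space-time harmonic functions. For every initial distribution, the tail $\sigma$-algebra $\bigcap_t\sigma(Z_u:u\geqslant t)$ coincides with $\sigma(W)$ up to null sets.
\end{theorem}

\begin{proof}
By Proposition \ref{law} the right-hand side of \eqref{rep} is well defined, and it is harmonic by the Markov property. Martingale convergence gives $h_{t+n}(Z_n)\to G(e^{-tA}W)$ a.s. Hence $\sup|h|=\|G\|_\infty$, again by Proposition \ref{law}. It remains to represent a given $h$ with $|h|\leqslant1$.

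\smallskip\noindent
\emph{Construction of approximations.} For large $n$ the set $S_n$ is nonempty. Choose a sequence $(\xi_i)$ in $S_n$ such that $(\Phi(\xi_i))$ is dense in $\Phi(S_n)$. For $w\in H$ let $i(w)$ be the first index with
\[
|\Phi(\xi_i)-w|\leqslant\operatorname{dist}(w,\Phi(S_n))+1 .
\]
Put $G_n(w):=h_n(\xi_{i(w)})$ and $G_n(0):=h_0(\mathbf0)$. These are Borel functions bounded by $1$.

Fix $\mu\in\wE$ and an integer $s\geqslant0$. Under $\PP^\mu$ put
\[
Y_n:=Z_{n-s},\qquad w_n:=e^{(n-s)A}W,\qquad F:=\lim_nh_n(Y_n).
\]
We claim that
\begin{equation}\label{claim}
G_n(w_n)\longrightarrow F\quad\text{in probability}.
\end{equation}
On the extinction set both sides equal $h_0(\mathbf0)$. By Lemma \ref{growth} $(ii)$ it remains to consider the set $\Sigma:=\{W\in H\}$.

\smallskip\noindent
\emph{Proof of the claim.} Fix $K\geqslant1$ and $0<\ve<1/4$, and let $q$ be given by Lemma \ref{ball}. Consider the events
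\[
\Omega_n:=\{Y_n\in S_n,\ |h_n(Y_n)-h_{n-1}(Y_{n-1})|\leqslant\ve\}.
\]
By \eqref{typ} and martingale convergence, $\PP^\mu(\Sigma\setminus\Omega_n)\to0$. Also $\PP^\mu(\Sigma\mid\cf_n)\to1_\Sigma$. So, on $\Sigma$ and outside events whose probability tends to zero,
\[
Y_{n-1}\in S_{n-1}\quad\text{and}\quad\PP^\mu(\Omega_n\mid\cf_{n-s-1})>1-q .
\]
Suppose that these two properties hold, that $n$ is large, and put $b:=\langle Y_{n-1},\vf\rangle$. Let $w\in H$ be any point with $|w-e^A\Phi(Y_{n-1})|\leqslant K\sqrt b$. The event in Lemma \ref{ball} must meet $\Omega_n$. Hence there exists $\xi\in S_n$ with
\[
|\Phi(\xi)-w|\leqslant\ve\sqrt b,\qquad|h_n(\xi)-h_{n-1}(Y_{n-1})|\leqslant\ve .
\]
Then $\langle\xi,\vf\rangle\geqslant e^\lambda b-C(K+1)\sqrt b\geqslant b$, and $|\Phi(\xi_{i(w)})-\Phi(\xi)|\leqslant2\ve\sqrt b+1$. Proposition \ref{comp} applies to $\xi$ and $\xi_{i(w)}$, and for large $n$ it yields
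\[
|G_n(w)-h_{n-1}(Y_{n-1})|\leqslant C\ve .
\]
This holds simultaneously for all the points $w$ considered. By \eqref{W} and the Markov property, on $\{Y_{n-1}\in S_{n-1}\}$ we have $|w_n-e^A\Phi(Y_{n-1})|\leqslant K\sqrt b$ with conditional probability at least $1-C/K^2$. Thus
\[
\limsup_n\PP^\mu(|G_n(w_n)-F|>C\ve)\leqslant C/K^2,
\]
with $C$ independent of $K$ and $\ve$. This proves \eqref{claim}.

\smallskip\noindent
\emph{Conclusion.} Let $G$ be a weak$^*$ limit point in $L^\infty(H)$ of the functions $G_n\circ e^{nA}$, and put $G(0):=h_0(\mathbf0)$. By \eqref{claim},
\[
h_s(\mu)=\EE^\mu F=\lim_n\EE^\mu(G_n\circ e^{nA})(e^{-sA}W).
\]
The law of $e^{-sA}W$ has a density on $H$, so \eqref{rep} holds at the integer times. Both sides being harmonic, it holds at all times.

A bounded tail variable can be written as $F_t\circ\vartheta_t$ for each $t$, where $\vartheta_t$ is the shift. Then $h_t(\mu):=\EE^\mu F_t$ is harmonic, and the variable equals $\lim_nh_n(Z_n)=G(W)$ a.s. Conversely, $W$ is tail measurable by \eqref{W}.
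\end{proof}

A function $F$ on $\wE$ is \emph{invariant} if $P_tF=F$ for all $t$. For $w\in H$ let $w^\circ$ be the unique point of the orbit $(e^{tA}w)_{t\in\R}$ in the hyperplane $H_1:=\{w(\vf)=1\}$, and put $0^\circ:=0$.

\begin{corollary}\label{poisson}
$(i)$ For all $\mu,\mu'\in\wE$,
\[
\lim_{t\to\infty}\|P_t(\mu,\cdot)-P_t(\mu',\cdot)\|=\|\pi_{[\mu]}-\pi_{[\mu']}\| .
\]

$(ii)$ The bounded invariant functions are exactly the functions $\mu\mapsto\EE^\mu G(W^\circ)$, with $G$ bounded and Borel on $H_1\cup\{0\}$. The Poisson boundary is $H_1\cong\R^{k-1}$ with the Lebesgue measure class, together with one point for extinction.

$(iii)$ Every bounded invariant function is an affine function of the extinction probability if and only if all the eigenvalues of $M$ other than $e^\lambda$ have modulus at most $e^{\lambda/2}$.
\end{corollary}

\begin{proof}
$(i)$ By the Markov property, the norm on the left is the total variation of $\PP^\mu-\PP^{\mu'}$ on $\sigma(Z_u:u\geqslant t)$. By backward martingale convergence it tends to the total variation on the tail $\sigma$-algebra. Apply Theorem \ref{main} with the initial distribution $\frac12([\mu]+[\mu'])$.

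$(ii)$ By the uniqueness of $G$, the function \eqref{rep} is independent of $t$ if and only if $G\circ e^{tA}=G$ a.e. for every $t$. The map $(t,w)\mapsto e^{tA}w$ is a diffeomorphism from $\R\times H_1$ onto $H$, so we conclude by Fubini's theorem. Assertion $(iii)$ follows, since its spectral condition means that $k=1$.
\end{proof}

\begin{remark}
$(i)$ The martingales forming $W$, and the threshold $\lambda/2$, are due to Kesten and Stigum \cite{KeSt66}. The closest earlier results known to us are the single-type case \cite{Lo77} and the criterion of \cite{MoPe03}. The decomposition \eqref{cloud} is a version of the extraction of a Bernoulli part \cite{McD79}, and the proof of Proposition \ref{comp} is an interpolation of Lindeberg type. The treatment of $\cv_c$ is inspired by the Liouville theorem of E. Priola and J. Zabczyk \cite{PrZa04} for Ornstein--Uhlenbeck operators.

$(ii)$ Condition $(h2)$ cannot be omitted. Let $E=[0,1]$, let each particle jump at rate $2$ to a uniform point, and let it split in two at rate $3$. Then $(h1)$ and $(h3)$ hold, the exponents are $3$ and $1$, and the law of $W$ does not depend on the starting point $x$. However, under $\PP^x$ the point $x$ remains occupied forever with probability $1/3$, while under $\PP^y$, $y\ne x$, it is never occupied. So Corollary \ref{poisson} $(i)$ fails. The aperiodicity contained in $(h3)$ is also needed, since for ternary branching the parity of $|Z_t|$ is an additional invariant.

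$(iii)$ The theorem does not cover infinite variance, unbounded harmonic functions, or branching Brownian motion in the whole of $\R^d$, where infinitely many additive martingales converge.
\end{remark}

\section{Applications: the nonlinear equation and continuous branching}

Consider binary branching Brownian motion at a constant rate $c>0$ on a compact connected manifold. Let $0=\lambda_0<\lambda_1\leqslant\dots$ be the eigenvalues of $-\mathcal L$, with eigenfunctions $f_j$. By Corollary \ref{poisson}, the Poisson boundary is a Euclidean space with coordinates
\[
W(f_j)\,W(1)^{\lambda_j/c-1},\qquad0<\lambda_j<c/2 .
\]
It is trivial if and only if $c\leqslant2\lambda_1$. For the urn of Remark \ref{ex} $(iii)$, the invariant functions are the harmonic functions of the jump chain. Hence the Poisson boundary of the urn is $\R^{k-1}$, where $k$ is the number of eigenvalues of $K$ with real part larger than $1/2$, counted with multiplicity.

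We turn to the nonlinear equation. An \emph{ancient solution} is a family $(v_t)_{t\geqslant0}$ of complex Borel functions on $E$ with $|v_t|\leqslant1$ and
\[
v_s(x)=\EE^x\,\widehat{v_t}(Z_{t-s}),\qquad s\leqslant t .
\]
After reversing time, this is the mild form of $\partial_tv=\Lambda v$ on $(-\infty,0]$, with the value $1$ at the lifetime of the base process. For the real solutions of the Fisher--KPP equation in $\R^d$ see \cite{GWZ26}.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, the ancient solutions are the extinction probability and the functions
\[
v_t(x)=\EE^x\exp\big(-(e^{-tA}W)(f)\big),\qquad f\in\R_+\vf+i\,\cv .
\]
All these solutions are distinct.
\end{corollary}

\begin{proof}
The listed functions are solutions by the branching property, and they are distinct by the uniqueness in Theorem \ref{main}.

Conversely, if $v$ is a solution then $h_t:=\widehat{v_t}$ is harmonic. So it is given by \eqref{rep}, with a complex $G$ such that $G(0)=1$. Let $n\to\infty$ in $h_n(\xi+\xi')=h_n(\xi)h_n(\xi')$ along two independent processes. By Proposition \ref{law} we get $G(w+w')=G(w)G(w')$ a.e. on $H\times H$.

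If $G=0$ a.e. on $H$, then $v$ is the extinction probability. Otherwise choose $\psi\in C_c(H)$ with $\int G\psi=1$. Then $G(w)=\int G(w+w')\psi(w')dw'$ a.e., so $G$ has a continuous version on $H$, which is multiplicative everywhere. It has no zeros: if $G(w_0)=0$, then for any $w\in H$ and large $j$ we would have $G(w)^j=G(w_0)G(jw-w_0)=0$. Hence $G(w)=e^{-w(f)}$ with $f\in\cv+i\cv$. This function is bounded on $H$ only if $\operatorname{Re}f\in\R_+\vf$.
\end{proof}

Finally, suppose that the base process is conservative, satisfies $(h2)$, and that $T_1(x,\cdot)\geqslant am$. Let $c>0$ be a constant, and let $\cx$ be the superprocess associated with the equation $\partial_tu=\mathcal Lu+cu-u^2$, started from a finite measure. Let $Z$ be the binary branching process with rate $c$. It satisfies $(h1)$--$(h3)$, by the argument of Remark \ref{ex} $(i)$, and $\lambda=c$. We use the backbone decomposition of \cite{EvOC94} and \cite{BKM11}.

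\smallskip\noindent
$(5.1)\quad$ \emph{The process $\cx$ can be realized, together with $Z$, as the sum of a superprocess with the subcritical mechanism $-cu-u^2$ and of an immigration of this subcritical superprocess at rate $2$ along the particles of $Z$. Given $\cx_t$, the configuration $Z_t$ is Poisson with intensity $c\,\cx_t$.}

\begin{corollary}
The tail $\sigma$-algebra of $\cx$ is generated, up to null sets, by the $L^2$-limit of $e^{-tA}\Phi(\cx_t)$.
\end{corollary}

\begin{proof}
Let $F$ be a bounded tail variable of $\cx$. In $(5.1)$, the mass present at time $s$ evolves as a subcritical superprocess, so it disappears in finite time a.s. Hence $F$ is unchanged if $\cx$ is replaced by the mass immigrating after time $s$. The conditional expectation of $F$ given the whole past up to time $s$ is therefore $h_s(Z_s)$, where $h$ is a bounded space-time harmonic function of $Z$. By Theorem \ref{main}, $F=G(W)$ a.s.

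The Poisson property in $(5.1)$ gives
\[
\EE\,|e^{-tA}\Phi(Z_t)-c\,e^{-tA}\Phi(\cx_t)|^2\leqslant C\|e^{-tA}\|^2\,\EE\,\cx_t(E).
\]
This tends to zero, since $\EE\,\cx_t(E)=e^{\lambda t}\cx_0(E)$ and $\lambda''>\lambda/2$. So $W=c\lim_te^{-tA}\Phi(\cx_t)$.
\end{proof}

\section*{Appendix}

\noindent
\textbf{(A1) Proof of Lemma \ref{spec}.}
$(i)$ Write $P_1=P_{2\tau}P_{1-2\tau}$ and use \eqref{dec}. The difference $e_{2\tau}(x)-e_{2\tau}(y)$ is controlled by the other terms, because the total masses equal $1$. Thus
\[
\varrho(x,y)\leqslant C\|T^c_{2\tau}(x,\cdot)-T^c_{2\tau}(y,\cdot)\|+C\tau .
\]
By $(h2)$, $T^c_\tau$ has a jointly measurable density $g(x,y)$ with $\sup_x\|g(x,\cdot)\|_2<\infty$. It is a Hilbert--Schmidt kernel. So the densities $\int g(x,z)g(z,\cdot)m(dz)$ of the measures $T^c_{2\tau}(x,\cdot)$ form a relatively compact subset of $L^2(m)$, and hence of $L^1(m)$. Taking $\tau$ small gives the partition. The compactness of $M$ follows, since $Mf$ oscillates by at most $\delta\|f\|_\infty$ on each cell.

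$(ii)$ Write $M=M_{1-\tau}M_\tau$. By \eqref{dec} and $(h2)$, $\|M_\tau f\|_\infty\leqslant C_\tau\|f\|_2+C\tau\|f\|_\infty$.

$(iii)$ By $(h3)$, $M(x,\cdot)\geqslant\frac12\chi(x)m$. So the spectral radius $e^\lambda$ of $M$ is positive, and the Krein--Rutman theorem gives an eigenfunction $\vf\geqslant0$ for it. By $(ii)$, $m(\vf)>0$. Together with $M1\leqslant C\chi$ this gives $a\chi\leqslant\vf\leqslant C\chi$.

The Markov kernel $\overline Mf:=e^{-\lambda}M(\vf f)/\vf$ satisfies Doeblin's condition $\overline M(x,\cdot)\geqslant a\vf\cdot m$. Its powers therefore converge uniformly and geometrically to a probability $\overline\nu$. Now
\[
e^{-\lambda n}M^nf=\vf\,\overline M^{\,n-1}(e^{-\lambda}Mf/\vf),\qquad|Mf|/\vf\leqslant C\|f\|_\infty .
\]
The assertion follows with $\nu(f):=e^{-\lambda}\overline\nu(Mf/\vf)$. \hfill$\square$

\medskip\noindent
\textbf{(A2) Proof of Lemma \ref{score}.}
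The measure $Q^n$ is the law of $\zeta:=\sum_{i\leqslant I}\delta_{z_i}$, where $I$ is binomial with parameters $(n,1/2)$ and the $z_i$ are independent with law $m$. Let $f\in L^2(m)$ and let $F_1$ be bounded. By symmetry, adding a point with the signed law $f\cdot m$ to $j-1$ independent points amounts to weighting $j$ independent points by $j^{-1}\sum_{i\leqslant j}f(z_i)$. Moreover, $\PP(I=j-1)/\PP(I=j)=j/(n-j+1)$ for $1\leqslant j\leqslant n$. Treating the value $j=n+1$ separately, we obtain
\[
\big|m\big(f\,\EE DF_1(\zeta)\big)-\EE[F_1(\zeta)X]\big|\leqslant2^{-n}\|F_1\|_\infty\|f\|_2,
\qquad X:=\frac{\sum_{i\leqslant I}f(z_i)}{n-I+1}-m(f).
\]
Conditioning on $I$,
\[
\EE X^2\leqslant\|f\|_2^2\;\EE\,\frac{I+(2I-n-1)^2}{(n-I+1)^2}\leqslant\frac{C\|f\|_2^2}{n+1},
\]
because $\PP(I>3n/4)\leqslant e^{-n/8}$.

Apply this conditionally on $(\kappa,Z')$ in \eqref{cloud}, with $n=\kappa$ and $F_1:=F(Z'+\cdot)-\EE^\mu F(Z_1)$. The Cauchy--Schwarz inequality gives
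\[
|m(f\,\EE^\mu DF(Z_1))|\leqslant C\|f\|_2\Big(\big(\EE(1+\kappa)^{-1}\,\Var^\mu F(Z_1)\big)^{1/2}+\EE2^{-\kappa}\Big).
\]
The bounds following \eqref{cloud} complete the proof. \hfill$\square$

\medskip\noindent
\textbf{(A3) Proof of Proposition \ref{law}.}
We show first that $\pi_U^{*k}$ has a nonzero absolutely continuous part. Let $Y$ have law $\pi_{RQ}$. If $Y(f)=0$ a.s. for some $f\in\cv$, then $W(f)=0$ a.s. under $\PP^R$ and under $\PP^{RU}$, hence under $\PP^U$. So $f(x)=\EE^xW(f)=0$ for $m$-a.e. $x$, and $f=0$. Consequently, $k$ independent copies of $Y$ are linearly independent with positive probability.

By \eqref{dec} and $(h3)$, $UP_{s+1}\geqslant m(T^c_s\chi)RQ$, and $m(T^c_s\chi)>0$ for all small $s$. Averaging over $s$, we see that $\pi_U$ dominates a positive multiple of the law of $e^{-(S+1)A}Y$, where $S$ is independent of $Y$ and has a density. For linearly independent $y_1,\dots,y_k$, the analytic map
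\[
(s_1,\dots,s_k)\longmapsto\sum_ie^{-(s_i+1)A}y_i
\]
has a nonzero Jacobian on the diagonal, because $A$ is invertible. So its Jacobian is nonzero almost everywhere, and the claim follows.

The mass of the singular part of a measure is submultiplicative under convolution. Hence the singular mass of $\pi_U^{*j}$ tends to zero as $j\to\infty$. By \eqref{cloud}, that of $\pi_{[\mu]}$ tends to zero as $N(\mu)\to\infty$. If $\Delta\subset H$ is Lebesgue null, then on $\{W\in H\}$
\[
\PP^\mu(W\in\Delta\mid\cf_n)=\pi_{[Z_n]}(e^{nA}\Delta)\longrightarrow0 .
\]
Thus $\PP^\mu(W\in\Delta)=0$, and $\Delta$ is null for all the measures in $\cc$.

For the converse, we show that every neighbourhood of a point $w\in H$ is charged by a measure in $\cc$. By Lemma \ref{spec} $(iii)$, $e^{-\lambda n}e^{nA}w\to w(\vf)\Phi(\nu)$. The map $f\mapsto\Phi(f\cdot\nu)$ is a bijection from $\cv$ onto $\cv^*$, since $\nu\geqslant am$. So $e^{nA}w=\Phi(\alpha_n)$, where
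\[
\alpha_n=w(\vf)e^{\lambda n}(1+f_n)\cdot\nu,\qquad\|f_n\|_\infty\to0 .
\]
For large $n$ this is a positive measure. Start $Z$ from a Poisson configuration with intensity $\alpha_n$. Then $e^{-nA}W$ has mean $w$, and by \eqref{W} its variance is $O(e^{\lambda n-2\lambda''n})$, which tends to zero.

Finally, the convolution of two bounded integrable functions is continuous. So $\pi_U^{*2k}$ dominates a positive multiple of Lebesgue measure on some ball. Applying $e^{-tA}$ with $t$ large, we obtain $\pi_1\in\cc$ with the same property on a ball $O$ so close to the origin that $w-O\subset H$. Let $O'$ be the concentric ball of half the radius, and choose $\pi_2\in\cc$ with $\pi_2(w-O')>0$. Then $\pi_1*\pi_2\in\cc$ dominates a positive multiple of Lebesgue measure near $w$. Hence a set which is null for all the measures in $\cc$ is Lebesgue null. \hfill$\square$

\end{document}
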